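\documentclass[preprint,12pt]{elsarticle}
\biboptions{numbers,sort&compress}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}
\begin{frontmatter}
\title{Torsion of rational elliptic curves in $\Z_p$-extensions of quadratic fields: a short proof for $p\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $K$ be a quadratic field and $p\geq5$ a prime. Xu and Yuan, and independently Li, showed that an elliptic curve defined over $\Q$ gains no torsion on passing from $K$ to the compositum of the $\Z_p$-extensions of $K$. We give a short proof from textbook facts. It uses no modular curves, no classification of torsion groups or isogenies, and no machine computation. The proof applies to the maximal pro-$p$ extension of $K$ unramified outside $p$. It also yields the corresponding theorem of Chou, Daniels, Krijan and Najman over $\Q$, on which the argument of Xu and Yuan depends.
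\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $p$ be a prime, and let $K$ be either $\Q$ or a quadratic field. We ask whether an elliptic curve $E/\Q$ can acquire new torsion points in a $\Z_p$-extension of $K$, or in the compositum $\widetilde K_p$ of all such extensions. For $p\geq5$ it cannot, and our purpose is to prove this directly.

Write $M$ for the maximal pro-$p$ extension of $K$ unramified outside $p$. By maximality, $M$ is Galois over $\Q$. A $\Z_p$-extension ramifies only above $p$ \cite[Proposition~13.2]{Washington}, so
\[
 K\subset\widetilde K_p\subset M.
\]

\begin{theorem}\label{thm:main}
If $p\geq5$, then each elliptic curve $E/\Q$ satisfies
\[
 E(M)_{\tors}=E(K)_{\tors}.
\]
In particular, $E(L)_{\tors}=E(K)_{\tors}$ when $L$ is $\widetilde K_p$ or any $\Z_p$-extension of $K$.
\end{theorem}

For quadratic $K$, the last assertion is the theorem of Xu and Yuan \cite[Theorem~1.1]{XY}, found independently by Li \cite[Theorem~1.1(i)]{Li}. Both extend work of Avc{\i} \cite{Avci} on single extensions with $p>5$. The case $K=\Q$ is due to Chou, Daniels, Krijan and Najman \cite[Theorem~1.1]{CDKN}.

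The Weil pairing and a quadratic twist reduce the theorem to the triviality of one character of $p$-power order and $p$-power conductor. For torsion prime to $p$, this follows from tame ramification at $p$. For $p$-power torsion, it follows from a congruence for Frobenius traces and the trivial bound on the number of points modulo a small prime.

\paragraph{Relation to earlier proofs}
Xu and Yuan descend through the anticyclotomic extension and then quote the case $K=\Q$, which holds most of the difficulty. The proof of that case in \cite[Section~3 of the arXiv version]{CDKN} draws on four sources: the Mazur--Kenku list of rational isogeny degrees \cite{Mazur,Kenku}, the results of Gonz\'alez-Jim\'enez and Najman on degrees of torsion points \cite{GJN}, a Magma computation of the points of $X_1(11)$ over a quintic field, and Greenberg's theorem on the index of the $5$-adic image \cite{Greenberg}. The isogeny list is also among the tools of \cite{Avci,Li}. We need none of these results, nor the structure of $\Gal(\widetilde K_p/K)$.

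Ozeki and Yoshida \cite[Theorems~1.2 and~2.9]{OY} recently gave a local method, valid for abelian varieties, which recovers the case $K=\Q$ when $p\geq11$ or $E$ is semistable at $p$. It requires semistable reduction over a field of absolute ramification index less than $p-1$, a condition that can fail for $p=5$ and $p=7$.

\paragraph{Sources of the argument}
The passage to a cyclic subgroup and a twist is adapted from \cite[Lemmas~2.2 and~5.1]{XY}. Lemma~\ref{lem:tame} is the classical tameness argument \cite{SerreTate}, used for the same purpose in \cite{OY}. The step we believe to be new is the proof of Lemma~\ref{lem:p-part}, which needs no information about the reduction at $p$. It combines two old ideas: comparing an isogeny character with Frobenius traces at small primes, as Mazur does in \cite{Mazur}, and Eisenstein's observation that the Fermat quotient behaves like a logarithm and does not vanish at $p\pm1$.

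\section{Local preliminaries}\label{sec:prelim}

From now on $p\geq5$. We write $G_\Q$ for the absolute Galois group of $\Q$, and Frobenius elements are arithmetic. By the Kronecker--Weber theorem \cite[Theorem~14.1]{Washington}, a character of $G_\Q$ of finite order that is unramified at all primes $\ell\neq p$ factors through
\begin{equation}\label{eq:KW}
 \Gal(\Q(\mu_{p^\infty})/\Q)=\Z_p^\times.
\end{equation}
Inertia at $p$ maps onto this group, and a Frobenius element at $\ell\neq p$ maps to $\ell$. By the Weil pairing \cite[III.8]{AEC}, the determinant of the Galois action on $E[m]$ is the cyclotomic character modulo $m$. Thus a field over which all points of $E[m]$ are defined contains $\mu_m$.

The remaining standard facts are collected in one lemma. Semistable reduction means good or multiplicative reduction.

\begin{lemma}[Inertia and Frobenius]\label{lem:local}
Let $E/\Q$ be an elliptic curve, let $\ell\neq q$ be primes, and let $n\geq1$.
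\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is semistable over a finite extension $F$ of $\Q_\ell$, then the inertia group of $F$ acts on $E[q^n]$ through a $q$-group.
\item If $q\geq5$ and $E(\Q)$ has a point of order $q$, then a Frobenius element at $\ell$ has trace $\ell+1-N_\ell$ on $E[q^n]$, for an integer $N_\ell$ with
\[
 0\leq N_\ell\leq2\ell+2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If the reduction is good, inertia acts trivially \cite[VII.4.1]{AEC}. In (ii), $N_\ell$ is then the number of $\F_\ell$-points on the reduced curve \cite[V.2]{AEC}, which is at most $2\ell+1$.

If the reduction is multiplicative, Tate's uniformization \cite[V.3.1, V.5.3]{ATAEC} shows that $E[q^n]$ is an extension of $\Z/q^n\Z$ by $\mu_{q^n}$, twisted by an unramified character with values $\pm1$. Inertia is therefore unipotent. In (ii), the trace is $\pm(\ell+1)$, so we may take $N_\ell\in\{0,2\ell+2\}$.

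Additive reduction cannot occur in (ii). Otherwise $E(\Q_\ell)$ would have a filtration whose quotients are a pro-$\ell$ group, the additive group $\F_\ell$, and a group of order at most $4$ \cite[VII.2, VII.6.1]{AEC}. None of these has an element of order $q$.
\end{proof}

\section{Torsion characters and proof of the theorem}\label{sec:proof}

In the next two lemmas, $E/\Q$ is an elliptic curve, $q$ is a prime, and $P$ is a point of order $q^n$ such that
\[
 \sigma P=\chi(\sigma)P\qquad(\sigma\in G_\Q),
\]
where $\chi:G_\Q\to(\Z/q^n\Z)^\times$ has $p$-power order and is unramified outside $p$. By \eqref{eq:KW}, we may also view $\chi$ as a character of $\Z_p^\times$.

\begin{lemma}[Torsion prime to $p$]\label{lem:tame}
If $q\neq p$, then $\chi=1$.
\end{lemma}
\begin{proof}
Write $E:y^2=x^3+Ax+B$, and let $v$ be the normalized valuation of $F=\Q_p(p^{1/12})$. Since $v(\Q^\times)=12\Z$, there is $u\in F$ with $v(u)=\min\{v(A)/4,v(B)/6\}$. The model with coefficients $A/u^4$ and $B/u^6$ is integral, and one of these coefficients is a unit. As $p\geq5$, its $c_4$-invariant or its discriminant is a unit, so $E$ is semistable over $F$.

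By Lemma~\ref{lem:local}(i), $\chi$ maps the inertia group of $F$ onto a $q$-group. This image is also a $p$-group, hence trivial. The image of the inertia group of $\Q_p$ is then a $p$-group of order dividing $12$, so it too is trivial. Since inertia at $p$ maps onto \eqref{eq:KW}, we get $\chi=1$.
\end{proof}

\begin{lemma}[Torsion of $p$-power order]\label{lem:p-part}
If $q=p$, then $\chi=1$.
\end{lemma}
\begin{proof}
Since $\F_p^\times$ has order prime to $p$, we have $\chi\equiv1\pmod p$. Thus $p^{n-1}P$ is a rational point of order $p$, and Lemma~\ref{lem:local}(ii) applies at every prime $\ell\neq p$.

Suppose that $P$ is not rational. Replacing it by the last nonrational term of $P,pP,p^2P,\dots$, we may assume that $pP$ is rational. Then $n\geq2$ and
\[
 \chi=1+p^{n-1}\lambda
\]
for a nonzero map $\lambda:\Z_p^\times\to\Z/p\Z$, which is a homomorphism because $p^{2n-2}\equiv0\pmod{p^n}$. The group $\Z_p^\times=\mu_{p-1}\times(1+p\Z_p)$ has only one subgroup of index $p$, so
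\begin{equation}\label{eq:kernel}
 \lambda(a)=0\quad\Longleftrightarrow\quad a^{p-1}\equiv1\pmod{p^2}.
\end{equation}

In a basis of $E[p^n]$ beginning with $P$, a Frobenius element at $\ell\neq p$ is triangular with determinant $\ell$. Its trace is therefore
\[
 \chi(\ell)+\ell\chi(\ell)^{-1}=\ell+1-p^{n-1}(\ell-1)\lambda(\ell).
\]
Comparison with Lemma~\ref{lem:local}(ii) gives
\begin{equation}\label{eq:key}
 N_\ell\equiv p^{n-1}(\ell-1)\lambda(\ell)\pmod{p^n},
 \qquad 0\leq N_\ell\leq2\ell+2.
\end{equation}

Let $m$ be whichever of $p\pm1$ is divisible by $4$. Since $(p\pm1)^{p-1}\equiv1\mp p\pmod{p^2}$, we have $\lambda(m)\neq0$ by \eqref{eq:kernel}. Choose a prime $\ell\mid m$ with $\lambda(\ell)\neq0$. As $\ell<p$, \eqref{eq:key} shows that $N_\ell$ is a positive multiple of $p$.

If $p\geq7$, then $m\geq8$, so $\ell\leq m/4\leq(p+1)/4$. This gives the contradiction
\[
 N_\ell\leq2\ell+2\leq\frac{p+5}{2}<p.
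\]

If $p=5$, then $\ell=2$, so $N_2>0$. Since $18^2\equiv-1\pmod{25}$, \eqref{eq:kernel} gives $\lambda(2)+2\lambda(3)=\lambda(18)=0$. Adding \eqref{eq:key} for the primes $2$ and $3$, we find that $25$ divides $N_2+N_3$. This contradicts $0<N_2+N_3\leq6+8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that a point $P\in E(M)$ of prime-power order $q^n$ lies in $E(K)$. The degree $[K(P):K]$ is a power of $p$ dividing
\[
 \#\GL_2(\Z/q^n\Z)=q^{4n-3}(q-1)(q^2-1).
\]
For $q=2$ or $3$, this number is prime to $p$, and so $P\in E(K)$.

Let $q\geq5$. An inertia group of $\Gal(M/\Q)$ at a prime other than $p$ has order at most $2$, while one at $p$ has a pro-$p$ subgroup of index at most $2$. In either case, inertia at $q$ has no quotient of order $q-1$. As $\Q(\mu_q)$ is totally ramified at $q$, it follows that $\mu_q\not\subset M$. By the Weil pairing, $E(M)[q^n]$ is cyclic, hence equal to $\langle P\rangle$. Thus $\Gal(M/\Q)$ acts on $\langle P\rangle$ by a character $\psi$ with values in $(\Z/q^n\Z)^\times$.

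The order of $\psi$ divides twice a power of $p$, so we can write $\psi=\varepsilon\chi$, where $\varepsilon$ and $\chi$ are powers of $\psi$, $\varepsilon^2=1$, and $\chi$ has $p$-power order. The character $\chi$ kills every group of order at most $2$, so it is unramified outside $p$. The character $\varepsilon$ has values $\pm1$, because $q$ is odd, and it kills the pro-$p$ group $\Gal(M/K)$. Hence the twist $E'/\Q$ of $E$ by $\varepsilon$ is isomorphic to $E$ over $K$, and $G_\Q$ acts on the point $P'$ corresponding to $P$ through $\varepsilon\psi=\chi$. Lemmas~\ref{lem:tame} and~\ref{lem:p-part}, applied to $E'$, give $\chi=1$. Therefore $\psi=\varepsilon$ and $P\in E(K)$.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:main} fails for $p=2$ and $p=3$. The growth at those primes is a separate problem, studied in \cite{CDKN,XY,Li}, and we have not addressed it.

For abelian varieties of dimension $g$ over $\Q$, Ozeki and Yoshida \cite{OY} exclude torsion growth in the cyclotomic $\Z_p$-extension once $p$ exceeds an explicit bound depending on $g$. When $g=1$, the congruence \eqref{eq:key} reaches the two further primes $5$ and $7$. It would be interesting to know whether Frobenius elements at small primes also lower their bound when $g\geq2$.

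\end{document}
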